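# Global Sensitivity to Calibrated Parameters in Buffer-Stock Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

Local sensitivity measures show how conclusions from an estimated model respond to marginal changes in its calibrated parameters. I study the global problem for the buffer-stock model of consumption and saving, which I solve in a limit with many periods. The law of the optimal wealth path converges to an explicit exponential family. Once the discount factor is re-estimated, this law does not depend on the calibrated interest rate, risk aversion, permanent income risk, or the shape of transitory shocks. The effect of any change in the income profile obeys a closed-form bound. In the stationary model, wealth has a squared Airy density, and the average marginal propensity to consume is 3.787 times the transitory income variance divided by squared mean wealth, whatever the calibration.

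(JEL: C52, C61, D15, E21)

# 1 Introduction

The reader of a structural paper wants to know whether its conclusions would survive if her own calibration replaced that of the author. Jørgensen (2023) gives an inexpensive local answer: the derivative of the conclusions with respect to the calibrated parameters, taking re-estimation into account. In the life-cycle model of Gourinchas and Parker (2002), he finds that estimated risk aversion is sensitive to the calibration while the savings results are not. A derivative cannot tell whether this holds at distant calibrations, or for conclusions that were not examined. That requires knowing how the model solution depends on its parameters, and this model has no known closed-form solution.

In this paper, I solve the model in a limit with many periods, in which income risk, impatience and the borrowing constraint all matter at leading order. I obtain three results.

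First, the optimal wealth path converges to a Brownian motion that is conditioned to stay positive and reweighted by the area beneath it (Theorem 1). Discounting, interest, risk aversion, income growth, family composition and permanent risk enter only through the weight on that area.

Second, this structure makes global sensitivity analysis explicit (Theorem 2). A re-estimated discount factor fully absorbs changes in the interest rate, risk aversion and permanent risk. The entire law of the wealth path is then unchanged, including features that were not targeted. The effect of changing the income profile is bounded by the residual of a least squares problem that does not involve solving the model.

Third, the stationary model has a universal wealth distribution (Theorem 3). Its average marginal propensity to consume (MPC) satisfies

$$\text{MPC}\sim 3.787\times\frac{\text{variance of transitory income}}{(\text{mean wealth})^2}.$$

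No preference parameter appears in this formula.

## 1.1 Existing Literature and Roadmap

The measures of Andrews, Gentzkow and Shapiro (2017), Iskrev (2019), Jørgensen (2023) and Alegre Canton (2026) apply to general models but are local. Harenberg, Marelli, Sudret and Winschel (2019) obtain global answers numerically from repeated model evaluations. Christensen and Connault (2023) bound counterfactuals over neighborhoods of a shock distribution. I restrict attention to one central model and obtain global answers analytically.

The model goes back to Zeldes (1989), Deaton (1991) and Carroll (1997). Existing explicit results drop the borrowing constraint (Caballero, 1990), drop income risk (Holm, 2018; Roulleau-Pasdeloup, 2025), or describe consumption at very low or very high wealth (Achdou et al., 2022; Ma and Toda, 2021). Kaplan and Violante (2022) document numerically the trade-off between wealth and the MPC in one-asset models. The impatience index used below is familiar from the stability conditions of Deaton and Carroll. To my knowledge, the limit theorems and the MPC formula are new.

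The limiting objects are known in probability. Ferrari and Spohn (2005) found the squared Airy law, and Ioffe, Shlosman and Velenik (2015) derived it for random walks that are weighted by area by assumption. Here the weighting results from optimization. The link between quadratic control and exponential reweighting is due to Fleming (1978), and I use the form and the weak convergence method of Boué and Dupuis (1998). Kim and Randhawa (2018) find a related cube-root scale and drift control problem in queueing. Covariance formulas for sensitivity are familiar in Bayesian analysis (Müller, 2012).

Section 2 gives the framework and the life-cycle results. Section 3 compares them with published re-estimations. Section 4 treats the stationary model, and Section 5 concludes. Proofs are in the Supplemental Material.

# 2 Framework and Sensitivity

A household maximizes $\mathbb E\sum_t\beta^tv_tu(P_tc_t)$, where $u'(c)=c^{-\rho}$ with $\rho>0$, and $v_t$ is a family shifter. Permanent income follows $P_{t+1}=G_{t+1}N_{t+1}P_t$. Resources $m_t$, consumption $c_t$ and savings $a_t$ are measured relative to $P_t$:

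$$a_t=m_t-c_t\ge0,\qquad m_{t+1}=\mathcal R_{t+1}a_t+U_{t+1},\qquad \mathcal R_{t+1}=\frac{R}{G_{t+1}N_{t+1}}.$$

All shocks are independent. The transitory shocks $U_t\geq0$ are identically distributed with mean one, variance $\sigma^2>0$ and a finite fourth moment. Their distribution is otherwise arbitrary and may include a zero-income event.

I let $\varepsilon\to0$, set $n=\lfloor\varepsilon^{-2}\rfloor$, and write

$$\beta=e^{-\delta\varepsilon^3},\quad R=e^{r\varepsilon^3},\quad G_{t+1}=e^{g(t/n)\varepsilon^3},\quad \Big(\frac{v_{t+1}}{v_t}\Big)^{1/\rho}=e^{f(t/n)\varepsilon^3},\quad \log N_t\sim\mathcal N(0,\nu^2\varepsilon^3),\tag{1}$$

with $g$ and $f$ continuous on $[0,1]$. The family shifter is thus calibrated in consumption units.

In the life-cycle model, the household retires in period $n$. The rates in (1) then accumulate to order $\varepsilon$, which is also the order of the risk in average lifetime transitory income. As in Gourinchas and Parker (2002), retirement consumption is linear: $c_n=1+\varepsilon\zeta_0+\varepsilon^2\zeta_1m_n$ with $\zeta_1>0$. The associated terminal value is $v_nu(P_nc_n)/(\varepsilon^2\zeta_1)$. Initial resources satisfy $\varepsilon m_0\sim\mu$, where $\mu$ has finite moments of all positive and negative orders, as a log-normal distribution does.

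All limits below are uniform when $(\delta,r,\nu,\zeta_0,g,f)$ ranges over a compact set, $(\rho,\sigma,\zeta_1)$ ranges over a compact subset of $(0,\infty)^3$, and $\mathbb EU^4$ is bounded.

## 2.1 Solution of the Model

Let $X^\varepsilon$ be the path on $[0,1]$ that linearly interpolates $\varepsilon m_t$ at the ages $t/n$, and let $\|\cdot\|$ be the supremum norm. A *statistic* is a continuous function $h$ of the path with $|h(X)|\le C(1+\|X\|)$. Define

$$\alpha=\frac{\delta-r}{\rho}-\frac{\rho\nu^2}{2},\qquad \kappa(t)=\alpha+g(t)-f(t),\tag{2}$$

$$F(X)=\int_0^1\kappa(t)X_t\,dt+\zeta_0X_1+\tfrac12\zeta_1X_1^2 .$$

Let $\mathbb W_x$ be the law of $x+\sigma B$, where $B$ is a standard Brownian motion, and set

$$Q_x(dX)=\frac{e^{-F(X)/\sigma^2}\,\mathbf 1\{\min X>0\}}{\psi(0,x)}\,\mathbb W_x(dX),\qquad Q=\int Q_x\,\mu(dx).\tag{3}$$

Here $\psi(t,x)$ is the normalizing constant when the path starts from $x$ at age $t$ and the integral in $F$ runs from $t$.

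**Theorem 1.** *Under optimal behavior, $\mathbb Eh(X^\varepsilon)\to\mathbb E_Qh$ for every statistic $h$. For $t\in[0,1)$ and $x>0$, the consumption function satisfies*

$$c_{\lfloor tn\rfloor}(x/\varepsilon)=1-\varepsilon\sigma^2\,\partial_x\log\psi(t,x)+o(\varepsilon).$$

*Proof.* The proof is in Supplemental Sections A and B. □

Two parameter values with the same $\sigma$ give laws $Q_x$ and $\tilde Q_x$ whose likelihood ratio is proportional to $e^{-(\tilde F-F)/\sigma^2}$. Paths simulated at one calibration can therefore be reweighted to any other.

## 2.2 Global Sensitivity

The estimated parameters $\theta$ consist of $\delta$ and any subset of $(\rho,\zeta_0,\zeta_1)$. The rest, $\gamma$, are calibrated. Let $\eta$ collect $\alpha$ and the estimated elements of $(\zeta_0,\zeta_1)$. Let $T(X)$ collect the corresponding elements of $(\int_0^1X_t\,dt,\;X_1,\;X_1^2/2)$.

I call $r$, $\nu$, a calibrated $\rho$, and all features of the distribution of $U$ other than its variance the *absorbed* calibrations. Holding the other calibrations fixed, I write $Q^\eta$ for the law in (3).

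For a vector of statistics $M$, consider the GMM estimator

$$\hat\theta(\gamma)\in\arg\min_{\theta\in\Theta}\big(\mathbb EM(X^\varepsilon)-\hat M_\varepsilon\big)'\,\Omega_\varepsilon\,\big(\mathbb EM(X^\varepsilon)-\hat M_\varepsilon\big).$$

The set $\Theta$ is compact, the data moments $\hat M_\varepsilon$ converge to $\hat M$, and $\Omega_\varepsilon$ converges to a positive definite $\Omega$. The model may be misspecified. The *limit criterion* is the same expression with $\mathbb E_{Q^\eta}M$, $\hat M$ and $\Omega$. For functions $Y,Z$ of the path, write $\Sigma_{YZ}=\int\operatorname{Cov}_{Q_x}(Y,Z)\,\mu(dx)$.

**Theorem 2.**

*(a) Invariance. Let the absorbed calibrations range over a set of the kind described above. Suppose that the limit criterion has a unique minimizer $\eta^*$, attainable by some $\theta\in\Theta$ at each calibration. Then, uniformly over these calibrations,*

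$$\hat\delta=r+\rho\alpha^*+\tfrac12\rho^2\nu^2+o(1),\tag{4}$$

*where $\rho$ is the calibrated or estimated value. The fitted mean of every statistic $h$ converges uniformly to the same number, $\mathbb E_{Q^{\eta^*}}h$.*

*(b) Identification and local sensitivity. The map $\eta\mapsto\mathbb E_{Q^\eta}T$ is one-to-one. Suppose that a calibrated parameter moves $F$ in the direction $\Gamma(X)=\int_0^1e(t)X_t\,dt+e_0X_1$, and that $\eta$ is re-estimated to keep $\mathbb E_QT$ fixed. The derivatives of $\eta$ and of $\mathbb E_Qh$ are*

$$-\Sigma_{TT}^{-1}\Sigma_{T\Gamma}\qquad\text{and}\qquad-\sigma^{-2}\big(\Sigma_{h\Gamma}-\Sigma_{hT}\Sigma_{TT}^{-1}\Sigma_{T\Gamma}\big).\tag{5}$$

*(c) Global bound. Take any two calibrations with the same $\sigma$ and $\mu$, and the same $\zeta_1$ if it is calibrated. Let $e$ be the difference in $g-f$, and $e_0$ the difference in $\zeta_0$ if it is calibrated. Suppose that the re-estimated laws $Q$ and $\tilde Q$ give $T$ the same mean. Define*

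$$D^2=\min_{p_0,p_1}\int_0^1\Big(e_0+\int_t^1e(y)\,dy-p_0-p_1(1-t)\Big)^2dt,$$

*with $p_0=0$ if $\zeta_0$ is calibrated and $e_0=0$ if it is estimated. Then, for every $h$ that is 1-Lipschitz in the supremum norm and every event $\mathcal E$,*

$$|\mathbb E_{\tilde Q}h-\mathbb E_Qh|\le D,\qquad |\tilde Q(\mathcal E)-Q(\mathcal E)|\le D/(2\sigma).\tag{6}$$

*Proof.* The proof is in Supplemental Section C. □

By part (b), the uniqueness assumed in part (a) holds whenever $M=T$ and the limit model can match the data. In the limit model, Jørgensen's measure is minus the coefficient in a regression of $\Gamma$ on $T$ among households with equal initial wealth. Part (c) places no restriction on the size of the change.

**Example** (Tilting the Income Profile). Suppose that $\delta$ and $\zeta_0$ are estimated, and a reader would add $e(t)=e_1+e_2t$ to income growth. Then $D=|e_2|/(12\sqrt5)$. The level $e_1$ is absorbed completely. The slope changes the mean of $X_t$ at any age, or of peak lifetime wealth $\|X\|$, by less than $0.038|e_2|$.

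# 3 Application: Life-Cycle Saving

Risk aversion enters $Q$ only through $\alpha$, so wealth moments do not identify $\beta$ and $\rho$ separately at leading order. Estimates of $\rho$ can therefore be fragile while the fitted savings behavior is stable. Equation (4) also makes a sharp prediction. When the interest rate changes, the re-estimated pair $(\hat\beta,\hat\rho)$ should keep

$$\varepsilon^3\alpha=-\frac{\log(\beta R)}{\rho}-\frac{\rho\sigma_n^2}{2}$$

constant, where $\sigma_n$ is the standard deviation of $\log N$.

Table 1 checks this against the full re-estimations reported by Jørgensen (2023). His model has 40 annual periods and targets log consumption, so the comparison tests the approximation away from the limit.

**Table 1: Predicted and Re-estimated Parameters. Percentage Changes.**

| Increase in the net interest rate | 1 pct. | 2 pct. | 3 pct. | 4 pct. | 5 pct. |
|---|---|---|---|---|---|
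| $\hat\beta$, reported | −0.010 | −0.023 | −0.033 | −0.051 | −0.063 |
| $\hat\rho$, reported | −0.945 | −1.774 | −2.696 | −3.338 | −4.225 |
| $\hat\rho$, predicted from $\hat\beta$ by (4) | −0.95 | −1.77 | −2.72 | −3.34 | −4.20 |
| $\alpha$, without re-estimation | −1.44 | −2.89 | −4.33 | −5.77 | −7.21 |
| $\alpha$, with re-estimation | 0.00 | 0.00 | −0.02 | 0.00 | 0.03 |

*Notes:* The first two rows are from Table 2 in the March 2021 version of Jørgensen (2023). The others are computed from them and his rounded baseline values $\beta=0.944$, $\rho=1.860$, $R=1.0344$ and $\sigma_n=0.0212$.

Re-estimation offsets more than 99 percent of the change in $\alpha$ in every column.

The invariance does not extend to all counterfactuals. A reform that changes $r$ by $\Delta r$ at fixed preferences moves $\alpha$ by $-\Delta r/\rho$. Its predicted effect thus depends on the very parameter that the moments leave undetermined.

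# 4 Application: Wealth and the Marginal Propensity to Consume

Now let the horizon be infinite, with $f=0$ and constant $g$. In (1), $\varepsilon^3$ is then simply the length of a period, and all annual rates are fixed. Assume

$$\delta+(\rho-1)g>\tfrac12(1-\rho)^2\nu^2,\qquad g+\frac{\delta-r}{\rho}>\nu^2\max\{1,\rho/2\}.\tag{7}$$

Without growth or permanent shocks, these conditions reduce to $\delta>\max\{0,r\}$. They imply $\kappa=\alpha+g>0$. Let $\mathrm{Ai}$ be the Airy function and $-\omega=-2.3381\ldots$ its largest zero, and define

$$s=\Big(\frac{\sigma^4}{2\kappa}\Big)^{1/3},\qquad\chi(x)=\mathrm{Ai}(x/s-\omega),\qquad z(x)=-\sigma^2\frac{\chi'(x)}{\chi(x)}.$$

**Theorem 3.** *Under (7), resources have a unique stationary distribution $\pi_\varepsilon$. Let $A_\varepsilon$ be its mean and $\mathrm{MPC}_\varepsilon=\int c'\,d\pi_\varepsilon$, where $c'$ is the right derivative of the consumption function. Uniformly on compact parameter sets satisfying (7):*

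*(a) $c(x/\varepsilon)=1+\varepsilon z(x)+o(\varepsilon)$, locally uniformly in $x>0$.*

*(b) The law of $\varepsilon m$ converges to the law with density proportional to $\chi^2$ on $(0,\infty)$, and $\varepsilon A_\varepsilon\to2\omega s/3$.*

*(c) The average MPC satisfies*

$$\frac{\mathrm{MPC}_\varepsilon\,A_\varepsilon^2}{\sigma^2}\to\Big(\frac{2\omega}{3}\Big)^3=3.787\ldots\tag{8}$$

*Proof.* The proof is in Supplemental Section D. □

Solving part (b) for $\kappa$ gives the global sensitivity of the usual estimator of the discount factor.

**Corollary 1.** *Suppose that $\hat\delta$ is chosen, within such a compact set, so that $\varepsilon A_\varepsilon\to A$. Then*

$$\hat\delta\to r-\rho g+\tfrac12\rho^2\nu^2+\Big(\frac{2\omega}{3}\Big)^3\frac{\rho\sigma^4}{2A^3}.$$

*The limiting wealth distribution depends only on $A$. The limiting consumption function and MPC depend only on $A$ and $\sigma$.*

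At leading order, doubling the wealth target divides the MPC by four. No recalibration of risk aversion, interest, growth or permanent risk can offset this.

# 5 Concluding Discussion

In the many-period limit, the calibrated parameters of the buffer-stock model play three different roles. Re-estimation absorbs the interest rate, risk aversion and permanent risk. The income and family profiles matter, within the bound (6). The transitory variance and initial wealth enter the fitted law directly.

The results are asymptotic, and I do not prove a rate of convergence. Formulas (5) and (6) are exact for the limit model. I do not claim that derivatives of the estimator at fixed $\varepsilon$ converge to (5). Autocorrelated transitory shocks and multiple assets are not covered.

---

# Supplemental Material

Throughout, $\varepsilon$ is small, and $C$ and $b$ are large and small positive constants that do not depend on $\varepsilon$, $t$ or $m$. I write $x=\varepsilon m$ and denote next-period values by $m_+$ and $x_+$. Superscripts $\pm$ denote positive and negative parts.

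The limits are continuous in the parameters. To prove uniformity, it therefore suffices to consider sequences along which the parameters converge and $\mathbb EU^4$ stays bounded. Every argument below allows this.

## A Preliminaries

### A.1 The Problem in Cost Form

Let $\phi(c)=[u(1)+c-1-u(c)]/\rho$. Then $\phi(1)=\phi'(1)=0$ and $\phi''(c)=c^{-\rho-1}$. Consequently,

$$\phi(c)\ge b\min\{(c-1)^2,|c-1|\},\qquad\phi(c)\ge\tfrac12\big((1-c)^+\big)^2,\qquad\phi(c+e)\le2\phi(c)+e^2\ \ (e\ge0).\tag{S1}$$

The last inequality uses $\phi''\le1$ and $\phi'^2\le2\phi$ on $[1,\infty)$.

Let $\tilde{\mathbb P}$ reweight the density of each $N_t$ by $N_t^{1-\rho}/\mathbb EN_t^{1-\rho}$. This shifts $\log N_t$ by $(1-\rho)\nu^2\varepsilon^3$. Under either measure, $\mathbb E\mathcal R^p=1+O(\varepsilon^3)$ for each fixed real $p$. Hence $\mathbb E(\mathcal R^p-1)^j=O(\varepsilon^3)$ for $j=1,2,4$.

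Normalize $v_0=P_0=1$ and put $d_t=\beta^tv_t\mathbb EP_t^{1-\rho}$. Up to a constant, the utility from working life is $\tilde{\mathbb E}\sum_{t<n} d_tu(c_t)$. Direct calculation gives

$$(d_{t+1}/d_t)\,\tilde{\mathbb E}\mathcal R_{t+1}=e^{-\rho\kappa(t/n)\varepsilon^3}=:1-\rho k_t .$$

Substitute $u(c)=u(1)+c-1-\rho\phi(c)$, and sum the linear terms using $\tilde{\mathbb E}[d_{t+1}m_{t+1}-d_ta_t]=d_{t+1}-\rho d_tk_t\tilde{\mathbb E}a_t$. The objective becomes a constant, plus $m_0$, minus $\rho$ times the cost

$$\tilde{\mathbb E}\Big[\sum_{t<n}d_t\big(\phi(c_t)+k_ta_t\big)+d_nH_\varepsilon(\varepsilon m_n)\Big],\tag{S2}$$

where $H_\varepsilon(x)=\phi(1+\varepsilon\zeta_0+\varepsilon\zeta_1x)/(\varepsilon^2\zeta_1)$. The minimal remaining cost $V_t(m)$ is convex, and the envelope condition is $V_t'(m)=\phi'(c_t(m))$.

### A.2 A Safe Consumption Rule

Fix $q\ge\max\{2,\rho\}$ and let $\Lambda(x)=x^{-q}+x^2$.

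**Lemma 1.** *(a) There are a feasible rule and constants $C_1,C_2$ such that, for all $m>0$,*

$$\phi(c)+\varepsilon^2\Lambda(x)+C_1\tilde{\mathbb E}\Lambda(x_+)\le C_1\Lambda(x)+C_2\varepsilon^2 .$$

*(b) Given $\bar x$ and $C_3$, there are a feasible rule and a constant $C_4$ such that $\Psi(x)=C_4x^{-q}+C_3(1+x^2)$ satisfies $\phi(c)+k_ta+\tilde{\mathbb E}\Psi(x_+)\le\Psi(x)$ for $x\le\bar x$.*

*Proof.* Let $c^0=m/(m+K)$ and $a^0=m-c^0$, with $K\ge2$. I first show that, for large $K$,

$$\mathbb E(a^0+U)^{-q}\le m^{-q}\big(1-b/(1+m)^2\big).$$

Put $y=(U-c^0)/m\ge-1/2$. Since $(1+y)^{-q}\le1-qy+Cy^2$,

$$\mathbb E(1+y)^{-q}\le1-\frac{qK}{m(m+K)}+\frac{C_0}{m^2},$$

with $C_0$ independent of $K$. This is at most $1-C_0/m^2$ if $m,K\ge\bar m:=4C_0/q$. For $m\le\bar m$, use $1+y\ge(1-1/K)(1+U/\bar m)$ and $\mathbb P(U\ge1/2)\ge1/(4\mathbb EU^2)$. These give $\mathbb E(1+y)^{-q}\le1-b$ for large $K$, proving the claim.

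Now save $a=(1-\vartheta\varepsilon^2)a^0$, with $\vartheta\in\{0,1\}$. For $\varrho>0$ and $w=a^0/(a^0+U)$, convexity gives $(\varrho a^0+U)^{-q}\le(a^0+U)^{-q}(w\varrho^{-q}+1-w)$. Apply this with $\varrho=(1-\vartheta\varepsilon^2)\mathcal R$. Writing $J=x^{-q}/(1+m)^2$, I obtain the first of three inequalities:

$$\tilde{\mathbb E}x_+^{-q}\le x^{-q}-bJ+C(\vartheta\varepsilon^2+\varepsilon^3)x^{-q},$$

$$\tilde{\mathbb E}x_+^2\le x^2-(\vartheta\varepsilon^2/4-C\varepsilon^3)x^2+C\varepsilon^2,$$

$$\phi(c)\le C\big(J+\varepsilon^2(1+x^2)\big).$$

The second follows by expanding the square, using $a^0\ge m/2$ and $(a^0+1)^2\le m^2+2K+1$. The third follows from (S1) and $\phi(c^0)\le C(1+m^{-q})/(1+m)^2$.

For (a), take $\vartheta=1$. The term $C\varepsilon^2x^{-q}$ is at most $bJ/2$ when $\varepsilon(1+m)$ is below a small constant, and is $O(\varepsilon^2)$ otherwise. Hence $\tilde{\mathbb E}\Lambda(x_+)\le\Lambda(x)-b(J+\varepsilon^2\Lambda(x))+C\varepsilon^2$, and the third inequality gives (a).

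For (b), take $\vartheta=0$. On $x\le\bar x$ we have $J\ge b\varepsilon^2(1+x^{-q})$. The drift of $x^{-q}$ is therefore at most $-bJ$, while the cost and the drift of $x^2$ are at most $CJ$. A large $C_4$ gives (b). □

## B Proof of Theorem 1

I use two published results. Let $X^\upsilon_t=x+\sigma B_t-\int_0^t\upsilon_y\,dy$, and let $\mathrm{KL}$ denote relative entropy.

- If $\upsilon$ is progressively measurable for a filtration in which $B$ is a Brownian motion, then $\sigma^2\mathrm{KL}(\mathrm{Law}(X^\upsilon)\,\|\,\mathbb W_x)\le\frac12\mathbb E\int_0^1\upsilon^2$ (Lehec, 2013, Proposition 1).
- For bounded measurable $\bar F$, $\inf_\upsilon\mathbb E[\frac12\int_0^1\upsilon^2+\bar F(X^\upsilon)]=-\sigma^2\log\int e^{-\bar F/\sigma^2}d\mathbb W_x$. The infimum is over controls progressively measurable for the filtration of $B$ (Boué and Dupuis, 1998).

The next proposition allows a general terminal cost, because Section D needs one.

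**Proposition 1.** *In (S2), suppose that $0\le H_\varepsilon\le C\Lambda$ and that $H_\varepsilon$ converges locally uniformly on $(0,\infty)$ to a continuous $H_0$. Define $\psi$ and $Q_x$ as in (3), with $F(X)=\int_0^1\kappa X\,dt+H_0(X_1)$. Starting from $\varepsilon m_0=x>0$, the minimal cost converges to $-\sigma^2\log\psi(0,x)$. Under $\tilde{\mathbb P}$, the optimal path converges weakly to $Q_x$, and $\tilde{\mathbb E}\|X^\varepsilon\|^2\le C\Lambda(x)$.*

*Proof. Step 1: Bounds.* Uniformly in $t\le n$, we have $d_t\to1$ and $k_t/\varepsilon^3-\kappa(t/n)\to0$. Summing Lemma 1(a) shows that the safe rule has remaining cost at most $C\Lambda(x)$ from any period.

The budget constraint reads $\varepsilon m_t=x+S_t-Z_t+I_t$, where

$$S_t=\varepsilon\sum_{j=1}^{t}(U_j-1),\qquad Z_t=\varepsilon\sum_{j<t}(c_j-1),\qquad I_t=\varepsilon\sum_{j<t}(\mathcal R_{j+1}-1)a_j .$$

Splitting $I$ into a martingale and a drift, Doob's inequality gives $\tilde{\mathbb E}\max_tI_t^2\le C\varepsilon\,\tilde{\mathbb E}\|X^\varepsilon\|^2$. The right side is finite because $c_t\geq 0$. By (S1) and Cauchy–Schwarz, $-Z_t\le(2\sum_j\phi(c_j))^{1/2}$. Thus

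$$\tilde{\mathbb E}\|X^\varepsilon\|^2\le C\Big(1+x^2+\tilde{\mathbb E}\sum_j\phi(c_j)\Big).$$

The optimal cost is at most $C\Lambda(x)$ and at least $\frac12\tilde{\mathbb E}\sum_j\phi(c_j)-C\tilde{\mathbb E}\|X^\varepsilon\|$. It follows that

$$\tilde{\mathbb E}\sum_j\phi(c_j)+\tilde{\mathbb E}\|X^\varepsilon\|^2\le C\Lambda(x).\tag{S3}$$

*Step 2: Lower bound.* On $[j/n,(j+1)/n)$, set $\upsilon^\varepsilon=n\varepsilon(c_j-1)\mathbf 1\{|c_j-1|\le\sqrt\varepsilon\}$. Then $\frac12\int(\upsilon^\varepsilon)^2\le(1+o(1))\sum_j\phi(c_j)$. By (S1), the omitted terms contribute at most $C\sqrt\varepsilon\sum_j\phi(c_j)$ to $Z$, which vanishes in mean.

By (S3), the paths $\int_0^\cdot\upsilon^\varepsilon$ are tight. By Donsker's theorem, along a subsequence, $(S,\int\upsilon^\varepsilon,X^\varepsilon)$ converges weakly to some $(\sigma B,\int\upsilon,X^\upsilon)$ with $X^\upsilon\ge0$. Future shocks are independent of past shocks and choices. Hence $B$ is a Brownian motion for the joint filtration of the limit.

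The functional $\int\upsilon^2$ is lower semicontinuous, so its limiting expectation is finite. By the entropy bound, the law $\mathcal L$ of $X^\upsilon$ is absolutely continuous with respect to $\mathbb W_x$. In particular, $\min X^\upsilon>0$ almost surely.

The holding cost $\sum_td_tk_ta_t$ differs from $\int\kappa X^\varepsilon dt$ by a term that vanishes in mean, and it is uniformly integrable by (S3). Fatou's lemma applies to the other, nonnegative, terms. Along the subsequence,

$$\liminf\text{cost}\ \ge\ \sigma^2\mathrm{KL}(\mathcal L\|\mathbb W_x)+\mathbb E_{\mathcal L}F=\sigma^2\mathrm{KL}(\mathcal L\|Q_x)-\sigma^2\log\psi(0,x).\tag{S4}$$

*Step 3: Upper bound.* Let $\mathcal A_\tau$ be the set of paths with values in $[\tau,1/\tau]$, where $2\tau<x<1/(2\tau)$. For a constant $L\ge\sup_{\mathcal A_\tau}F$, choose a bounded continuous $\bar F$ that equals $F$ on $\mathcal A_{2\tau}$, is at least $F$ on $\mathcal A_\tau$, and equals $L$ outside $\mathcal A_\tau$.

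The Boué–Dupuis objective is then continuous in $\upsilon\in L^2(dt\times d\mathbb P)$. Its infimum is therefore approached by bounded step controls whose values depend continuously on finitely many past values of $B$. Fix such a control, evaluate it at the observed shocks $S/\sigma$, and consume $c_j=1+\varepsilon\upsilon_{j/n}$. If the borrowing constraint is ignored, the resulting path $\bar X^\varepsilon$ converges weakly to $X^\upsilon$, because $I$ vanishes as in Step 1.

Let the household follow this rule until $\varepsilon m_t$ first leaves $[\tau,1/\tau]$, and the safe rule afterwards. This plan is feasible. From any point of that interval,

$$\tilde{\mathbb E}\big[\Lambda(x_+);\ x_+\notin[\tau/2,2/\tau]\big]=O(\varepsilon^3).$$

Indeed, above $2/\tau$ we have $\Lambda(x_+)\le C_\tau(x_+-x)^4$. Below $\tau/2$ we have $\mathcal R<2/3$ and $\Lambda(x_+)\le C_\tau(\mathcal R^{-q/2}-1)^2$. Over $n$ periods, these terms sum to $o(1)$.

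On the event of an exit, the earlier holding costs and all later costs thus contribute at most $C_\tau\tilde{\mathbb P}(\text{exit})+o(1)$. The constant $C_\tau$ does not depend on $\upsilon$ or $L$, so I may take $L\ge C_\tau$ from the start. Without an exit, holding and terminal costs equal $F(\bar X^\varepsilon)+o(1)$. The total cost is therefore at most $\frac12\mathbb E\int\upsilon^2+\tilde{\mathbb E}\bar F(\bar X^\varepsilon)+o(1)$. Taking the limit and then the infimum over $\upsilon$ gives

$$\limsup\text{cost}\le-\sigma^2\log\int e^{-\bar F/\sigma^2}d\mathbb W_x\le-\sigma^2\log\int_{\mathcal A_{2\tau}}e^{-F/\sigma^2}d\mathbb W_x .$$

The right side tends to $-\sigma^2\log\psi(0,x)$ as $\tau\to0$. With (S4), this proves convergence of the cost and shows that every limit $\mathcal L$ equals $Q_x$. □

In the life-cycle model, $0\le H_\varepsilon\le C(1+x^2)$ and $H_\varepsilon\to(\zeta_0+\zeta_1x)^2/(2\zeta_1)$. The limit differs from the terminal part of $F$ by a constant, so Proposition 1 applies. The density $d\mathbb P/d\tilde{\mathbb P}$ over $n$ periods is log-normal with log-variance $O(\varepsilon)$, and hence tends to one in $L^2$. With (S3) and dominated convergence in $x$, this gives $\mathbb Eh(X^\varepsilon)\to\mathbb E_Qh$.

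The same proof, started in period $\lfloor tn\rfloor$, shows that $V_{\lfloor tn\rfloor}(x/\varepsilon)$ converges to $-\sigma^2\log\psi(t,x)$ plus a constant. Duhamel's formula for the heat equation on the half-line shows that $\psi(t,\cdot)$ is continuously differentiable. Derivatives of convex functions converge when the limit is differentiable. Thus $\phi'(c)/\varepsilon\to-\sigma^2\partial_x\log\psi$, and $\phi''(1)=1$ completes the proof. □

## C Proof of Theorem 2

**Part (a).** Take any sequence of calibrations, and a subsequence along which the parameters and the estimate $\hat\eta$ converge. By Theorem 1, the minimized criterion converges to the limit criterion at $\lim\hat\eta$. It is no larger than the criterion at a $\theta$ that attains $\eta^*$, which converges to the minimum of the limit criterion. Hence $\lim\hat\eta=\eta^*$. Equation (4) follows from (2), and the last claim follows from Theorem 1.

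The other parts use a concentration inequality.

**Lemma 2.** *Let $h$ be Lipschitz in the supremum norm. Suppose that $|h(X+Y)-h(X)|\le L(\int_0^1\dot Y^2)^{1/2}$ for all absolutely continuous $Y$ with $Y_0=0$. Then, for all real $y$,*

$$\log\mathbb E_{Q_x}e^{y(h-\mathbb E_{Q_x}h)}\le y^2\sigma^2L^2/2 .$$

*Proof.* Replace $X$, in both $h$ and the density in (3), by its linear interpolation on a dyadic grid. As a function of the standardized increments, $h$ is $\sigma L$-Lipschitz. The increments have a standard normal density multiplied by a log-concave function, because $F$ and the set of positive paths are convex. The Bakry–Émery criterion and Herbst's argument give the stated bound for such measures (Ledoux, 2001, Chapter 5). Refine the grid and use dominated convergence. □

A function that is 1-Lipschitz in the supremum norm satisfies the hypothesis with $L=1$. Applying this to $\|X\|$ and using (S3) gives $\mathbb E_{Q_x}\|X\|^p\le C_p\Lambda(x)^{p/2}$, locally uniformly in the parameters. This justifies differentiation under the integral over $\mu$.

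**Part (b).** Differentiating (3) shows that moving $F$ in the direction $\Gamma$ changes $\mathbb E_Qh$ at the rate $-\sigma^{-2}\Sigma_{h\Gamma}$. Likewise, the Jacobian of $\eta\mapsto\mathbb E_{Q^\eta}T$ is $-\sigma^{-2}\Sigma_{TT}$. This matrix is negative definite, because no nonzero combination of the elements of $T$ is constant on positive paths from $x$. The domain of $\eta$ is convex, so the map is one-to-one. The implicit function theorem gives (5).

**Part (c).** Let $\mathcal J_x=\mathrm{KL}(\tilde Q_x\|Q_x)+\mathrm{KL}(Q_x\|\tilde Q_x)$ and $\mathcal J=\int\mathcal J_x\,d\mu$. For $h$ as in Lemma 2, the variational inequality for entropy gives

$$y(\mathbb E_{\tilde Q_x}h-\mathbb E_{Q_x}h)\le\mathrm{KL}(\tilde Q_x\|Q_x)+y^2\sigma^2L^2/2 .$$

Optimize over $y$, do the same with the two laws interchanged, and average the squared bounds. Integration over $\mu$ yields

$$|\mathbb E_{\tilde Q}h-\mathbb E_Qh|\le\sigma L\sqrt{\mathcal J}.\tag{S5}$$

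By (3), $\sigma^2\mathcal J=\mathbb E_Q(\tilde F-F)-\mathbb E_{\tilde Q}(\tilde F-F)<\infty$. Since $T$ has the same mean under both laws, $\tilde F-F$ can be replaced here by

$$\Gamma_p(X)=\int_0^1(e(t)-p_1)X_t\,dt+(e_0-p_0)X_1$$

for any admissible $(p_0,p_1)$. Integration by parts shows that, at the minimizing values, $\Gamma_p$ satisfies Lemma 2 with $L=D$. Then (S5) gives $\sigma^2\mathcal J\le\sigma D\sqrt{\mathcal J}$, so $\sigma\sqrt{\mathcal J}\le D$. The two bounds in (6) follow from (S5) and Pinsker's inequality. □

## D Proof of Theorem 3

### D.1 Basic Properties

Now $d_t=d^t$ and $k_t=k$. By (7), $0<1-d\le C\varepsilon^3$ and $k\ge b\varepsilon^3$. Hence $d^t\tilde{\mathbb E}m_t\to0$ for every plan, and the household minimizes $\tilde{\mathbb E}\sum_td^t(\phi(c_t)+ka_t)$. By Lemma 1(a), the minimal cost satisfies

$$0\le V(m)\le C\Lambda(x)+C\varepsilon^2/(1-d).$$

When savings $a$ are positive, the Euler equation gives consumption as

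$$\check c(a)=(\beta R)^{-1/\rho}\Big(\mathbb E\big[GN\,c(\mathcal Ra+U)\big]^{-\rho}\Big)^{-1/\rho}.$$

I use the following standard facts (Carroll and Kimball, 1996; Carroll, 2004). The functions $c$ and $\check c$ are nonnegative, nondecreasing and concave. Savings $a(m)$ are nondecreasing, with slope at most $\xi=(\beta R)^{1/\rho}/R$. These facts follow by backward induction from $c(m)=m$ and passage to the limit, because a power mean with a negative exponent is increasing, concave and superadditive. In particular, if $c$ has slope at least $(1-\xi)^+$, then $\check c$ has slope at least $(1-\xi)^+/\xi$.

The map $m\mapsto\mathcal Ra(m)+U$ thus has Lipschitz constant $\xi\mathcal R$, and (7) gives $\mathbb E(\xi\mathcal R)^2<1$. By contraction, there is a unique stationary law $\pi_\varepsilon$, and it has finite variance. It has no atom at zero, because savings from positive resources are positive whenever $\mathbb P(U=0)>0$.

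### D.2 The Consumption Function

Let $H=V-\inf V$ and $\ell=(1-d)\inf V\le C\varepsilon^2$. The Bellman equation is

$$H(m)+\ell=\phi(c)+ka+d\,\tilde{\mathbb E}H(m_+).\tag{S6}$$

I claim that $H_\varepsilon(x):=H(x/\varepsilon)\le C\Lambda(x)$.

Choose $m^*$ with $H(m^*)\le1$. Iterating (S6) from $m^*$ gives $\tilde{\mathbb E}\sum_{t<n}(\phi(c_t)+ka_t)\le C$. Hence $\tilde{\mathbb E}a_t\le C/\varepsilon$ for some $t<n$. By (S1), $c-1\le\varepsilon+C\phi(c)/\varepsilon$. Summing the budget constraint up to period $t$ then shows that $\varepsilon m^*\le\bar x$ for a constant $\bar x$.

From $m\ge m^*$, follow the optimal plan for $m^*$, and consume an additional $\mathcal R_1\cdots\mathcal R_t(m-m^*)/n$ in each period $t<n$. The two wealth paths meet in period $n$. By (S1), $H(m)\le C_3(1+x^2)$. From $x<\bar x$, use the rule in Lemma 1(b) until $x\ge\bar x$, and behave optimally afterwards. Since $d<1$ and $\inf V\ge0$, this gives $H(m)\le\Psi(x)$. The claim follows.

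The functions $H_\varepsilon$ are convex and locally bounded. Along a subsequence, $H_\varepsilon\to H_0$ locally uniformly and $\ell/\varepsilon^2\to\lambda$. Iterate the Bellman equation $n$ times and apply Proposition 1. The function $\chi_0=e^{-H_0/\sigma^2}$, which takes values in $(0,1]$, satisfies

$$e^{-\lambda/\sigma^2}\chi_0(x)=\int e^{-\kappa\sigma^{-2}\int_0^1X_tdt}\,\chi_0(X_1)\,\mathbf 1\{\min X>0\}\,d\mathbb W_x .$$

The right side is at most $Ce^{-\kappa x/\sigma^2}$, so $\chi_0\in L^2(0,\infty)$. By the Feynman–Kac formula, $\chi_0$ is an eigenfunction of $\frac{\sigma^2}{2}\partial_x^2-\kappa x/\sigma^2$ with a zero boundary condition. This operator has a complete orthogonal system of simple eigenfunctions, given by shifted Airy functions (see Ioffe, Shlosman and Velenik, 2015). Only the first is positive. Hence $\chi_0$ is proportional to $\chi$, and $\lambda=\kappa s\omega$.

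Since the subsequence was arbitrary, convexity gives $H_\varepsilon'\to z$ locally uniformly, which proves part (a). Concavity of $c$ then gives

$$c'(x/\varepsilon)/\varepsilon^2\to z'(x)\quad\text{locally uniformly.}\tag{S7}$$

I record some properties of the limit. The equation $\mathrm{Ai}''(y)=y\,\mathrm{Ai}(y)$ implies $\mathrm{Ai}'(y)^2-y\,\mathrm{Ai}(y)^2=\int_y^\infty\mathrm{Ai}^2>0$. Hence $z'>0$, $z(0+)=-\infty$ and $z(\infty)=\infty$. Let $\pi_0$ be the law with density proportional to $\chi^2$. An antiderivative of $y\,\mathrm{Ai}^2$ is $(y^2\mathrm{Ai}^2-y\,\mathrm{Ai}'^2+\mathrm{Ai}\,\mathrm{Ai}')/3$. Using this, integration by parts, and the equation $\frac{\sigma^2}{2}z'=\frac12z^2-\kappa x+\lambda$, in turn, gives

$$\int x\,d\pi_0=\frac{2\omega s}{3},\qquad\int\Big(\frac{z^2}{2}+\kappa x\Big)d\pi_0=\lambda,\qquad\int z'\,d\pi_0=\frac{4\lambda}{3\sigma^2}.\tag{S8}$$

### D.3 The Upper Tail

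Fix $L\geq1$ and choose $x_L$ with $z(x_L)>2L$. Put $m_L=x_L/\varepsilon$, $Y=(m-m_L)^+$ and $\Delta_L=\mathcal Ra(m_L)+U-m_L$. Then $Y_+\le(\xi\mathcal RY+\Delta_L)^+$. For small $\varepsilon$, part (a) gives $\xi\,\mathbb E[\mathcal R\Delta_L]\le-L\varepsilon$ and $\mathbb E\Delta_L^2\le2\sigma^2$. Under $\pi_\varepsilon$,

$$\mathbb EY^2\le\mathbb EY^2-2L\varepsilon\,\mathbb EY+2\sigma^2 .$$

Thus $\mathbb E_{\pi_\varepsilon}(x-x_L)^+\le\sigma^2/L$, and $x$ is uniformly integrable as $\varepsilon\to0$.

### D.4 The Stationary Cost

For all $m>0$,

$$H(m)+m|\phi'(c)|\le C\big[1+\phi(c)/\varepsilon^2+x\min\{x,1/\varepsilon\}\big].\tag{S9}$$

For $x\ge1$, this follows from convexity, $0\le H_\varepsilon\le C\Lambda$ and $H'=\phi'(c)\le1/\rho$. For $x\le1$, concavity and (S7) give $c'\ge b\varepsilon^2$, so

$$H(m)\le H(1/\varepsilon)+\int_m^{1/\varepsilon}\phi'(c(y))^-\,dy\le C+\frac{\phi(c(m))}{b\varepsilon^2}.$$

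Concavity also gives $x/2\le c\le2$ in this range. Hence $m|\phi'(c)|\le2c|\phi'(c)|/\varepsilon\le C(\phi+\sqrt\phi)/\varepsilon$, which completes (S9).

I next pass from $\tilde{\mathbb P}$ to $\mathbb P$. Let $\mathcal H(a)=\tilde{\mathbb E}H(\mathcal Ra+U)$. Then $\mathbb EH(m_+)=\mathcal H(\varsigma a)$ with $\varsigma=e^{(1-\rho)\nu^2\varepsilon^3}$. For $a>0$, the first-order condition is $k+d\mathcal H'(a)=\phi'(\check c(a))$. Between $a$ and $\varsigma a$, concavity gives $\check c=c\,(1+O(\varepsilon^3))$. Therefore

$$|\mathbb EH(m_+)-\tilde{\mathbb E}H(m_+)|\le C\varepsilon^3m\big(|\phi'(c)|+\varepsilon^3\big),$$

and this is trivial when $a=0$. Combining it with (S6) and (S9) gives

$$\mathbb EH(m_+)-H(m)\le\ell-(1-C\varepsilon)\phi(c)-ka+C\varepsilon^3+C\varepsilon^2x\min\{\varepsilon x,1\}.$$

The drift of the bounded function $\min\{H,L\}$ obeys the same bound on $\{H<L\}$ and is nonpositive elsewhere. Its mean under $\pi_\varepsilon$ is zero. Let $L\to\infty$, and use uniform integrability for the last term. The result is

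$$\limsup_{\varepsilon\to0}\ \mathbb E_{\pi_\varepsilon}\big[\phi(c)/\varepsilon^2+\kappa\varepsilon a\big]\le\lambda .\tag{S10}$$

### D.5 The Wealth Distribution

For small $\tau$, (S1), (S10) and monotonicity of $c$ give $\limsup\pi_\varepsilon(x\le\tau)\le2\lambda/z(\tau)^2$. Together with Section D.3, this shows that the laws of $x$ are tight on $(0,\infty)$. Let $\pi$ be a limit point.

Let $j$ be smooth, with $j'$ compactly supported in $(0,\infty)$. Then

$$\varepsilon^{-2}\,\mathbb E[j(x_+)-j(x)\mid x]\to\tfrac12\sigma^2j''(x)-z(x)j'(x)$$

uniformly in $x$. On a compact interval this follows from Taylor's formula, since the increment has mean $-\varepsilon^2z(x)+o(\varepsilon^2)$, second moment $\varepsilon^2\sigma^2+o(\varepsilon^2)$ and fourth moment $O(\varepsilon^3)$. Outside a sufficiently large compact interval, monotonicity of $a(m)$ shows that $j(x_+)\ne j(x)$ has probability $O(\varepsilon^3)$.

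Stationarity gives $\int(\frac12\sigma^2j''-zj')\,d\pi=0$. Taking $j'=w/\chi^2$ yields $\int w'\chi^{-2}\,d\pi=0$ for every smooth compactly supported $w$. Hence $\pi=\pi_0$. Uniform integrability and (S8) give the mean, proving part (b).

### D.6 The Marginal Propensity to Consume

On $x\ge\tau$, concavity and (S7) show that $c'/\varepsilon^2$ is bounded and converges locally uniformly. Therefore

$$\varepsilon^{-2}\,\mathbb E_{\pi_\varepsilon}[c';\,x\ge\tau]\to\int_\tau^\infty z'\,d\pi_0 .$$

It remains to show that households with $x<\tau$ contribute negligibly. In the limit, the region $x\ge\tau$ contributes at least $\int_\tau^\infty(z^2/2+\kappa x)\,d\pi_0$ to (S10). By (S8), it follows that

$$\lim_{\tau\to0}\limsup_{\varepsilon\to0}\ \varepsilon^{-2}\,\mathbb E_{\pi_\varepsilon}[\phi(c);\,x<\tau]=0 .\tag{S11}$$

Take $\tau\le1$ with $z(\tau)<0$, and define

$$\Phi(m)=\int_m^\infty\big(c(\tau/\varepsilon)-c(y)\big)^+dy .$$

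This function is bounded and convex, and $\Phi''=c'\,\mathbf 1\{x<\tau\}$ is nonincreasing. With $\Delta=m_+-m$,

$$\Phi(m_+)-\Phi(m)\ge\Phi'(m)\Delta+\tfrac12\Phi''(m)(\Delta^-)^2 .$$

On $x<\tau$, we have $0\le-\Phi'\le1-c$ and $\mathbb E[\Delta\mid m]=1-c+O(\varepsilon^2)$. Stationarity and (S1) give

$$\mathbb E_{\pi_\varepsilon}\big[c'\,(\Delta^-)^2;\,x<\tau\big]\le C\,\mathbb E_{\pi_\varepsilon}[\phi(c);\,x<\tau]+C\varepsilon^4 .$$

The moment assumptions imply $\mathbb E(U-1)^-\ge b_0$ for some $b_0>0$. Also, $\Delta=U-c+(\mathcal R-1)a$, and $\mathbb E|\mathcal R-1|\,a=O(\sqrt\varepsilon)$ on $x<\tau$. If $c\ge1-b_0/3$, then $\mathbb E[(\Delta^-)^2\mid m]\ge b_0^2/4$. If $c<1-b_0/3$, then $c'\le1\le C\phi(c)$. Combining the two cases,

$$\mathbb E_{\pi_\varepsilon}[c';\,x<\tau]\le C\,\mathbb E_{\pi_\varepsilon}[\phi(c);\,x<\tau]+C\varepsilon^4,$$

with $C$ independent of $\tau$. By (S11) and (S8), $\mathrm{MPC}_\varepsilon/\varepsilon^2\to4\kappa s\omega/(3\sigma^2)$. Multiplying by $(2\omega s/3)^2/\sigma^2$ and using $\kappa s^3=\sigma^4/2$ gives (8). □
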